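\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dto}{\rightsquigarrow}

\begin{document}
\title{SDE with a time dependent distributional drift and no rough path lift. The sharp condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

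\begin{abstract}
Delarue and Diel solved the equation $\mathrm dX_t=\nabla Y_t(X_t)\,\mathrm dt+\mathrm dB_t$ on the line when $Y_t$ is $\alpha$-H\"older continuous, $\alpha>1/3$, and a rough path lift is given. We find the exact condition under which the lift is superfluous. Let $\omega(r)$ be the largest mixed time-space increment of $Y$ over parabolic boxes of size $r$. If $\int_0^1\omega(r)^2r^{-2}\,\mathrm dr<\infty$, then, in any dimension, the martingale problem is well posed and the mollified equations converge to its solution. No regularity in space is needed: $Y$ may be bounded and measurable in space and H\"older continuous in time with an exponent larger than $1/4$. The conclusion fails for every concave modulus whose integral diverges. We also give a sharp test for non-explosion. In the lifted setting, the same argument raises the admissible growth exponent from $\chi<\alpha/2$ to $\chi\le\alpha$.
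\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Brownian motion in $\R^d$ and let $Y$ be a real function of time and space, called the environment. This paper is about the equation
\begin{equation}\label{sde}
\mathrm dX_t=\nabla Y_t(X_t)\ud t+\mathrm dB_t,\qquad t\in[0,T],
\end{equation}
in which the gradient is only a distribution.

If $Y$ does not depend on time, hardly any regularity is needed. The generator is $\frac12e^{-2Y}\dv(e^{2Y}\nabla\cdot)$, and $X$ can be built from its scale function when $d=1$ \cite{BC,FRW}, or from its Dirichlet form \cite{Ma}. Time dependent Dirichlet forms \cite{Os,RT} extend the latter approach, at the price of a time derivative of $e^{2Y}$ or of a monotonicity assumption. Another approach, which goes back to Zvonkin \cite{Zv}, treats the drift as a perturbation of the heat equation. It needs no regularity in time, but $Y_t$ has to be $\alpha$-H\"older continuous with $\alpha>1/2$, see \cite{FIR}, and \cite{HZ} for an endpoint version.

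Delarue and Diel \cite{DD} reached $\alpha>1/3$ in dimension one. Their main result, \cite[Theorem 8]{DD}, says that the martingale problem is well posed under two further assumptions. The pair formed by $Y$ and an auxiliary field must be lifted to a geometric rough path, and the H\"older norm of $Y_t$ on $[-a,a]$ must be $O(a^\chi)$ with $\chi<\alpha/2$. The theory was extended to higher dimensions by Cannizzaro and Chouk \cite{CC}. Kremp and Perkowski \cite{KP} developed a matching notion of weak solution, and showed that the naive notion is ill posed in this regime. Lower regularity has been reached for divergence free drifts \cite{GP,HZ,CHZ}, by using a cancellation that gradients do not have.

The lift is an additional datum, and the solution depends on it. It is shown in \cite[Theorem 21]{DD} that $Y$ has a canonical lift if $\alpha>1/3$ and
\begin{equation}\label{mixed}
|Y_t(x)-Y_t(y)-Y_s(x)+Y_s(y)|\le\kappa a^\chi|t-s|^\nu|x-y|^\mu,\qquad |x|,|y|\le a,\quad a\ge1,
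\end{equation}
with $2\nu+\mu>1-\alpha$. We ask for the weakest condition under which $Y$ alone determines the solution. Write $\omega(r)$ for the supremum of the left-hand side of \eqref{mixed} over $|x-y|\le r$ and $|t-s|\le r^2$. The answer is
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r^2}\ud r<\infty .
\end{equation}
Theorem \ref{main} gives well-posedness and stability under \eqref{dini} in every dimension, with no lift and with no continuity in space. In terms of \eqref{mixed}, the two conditions $\alpha>1/3$ and $2\nu+\mu>1-\alpha$ are replaced by $2\nu+\mu>1/2$. The drift may thus have the scaling-critical regularity $-1$. Theorem \ref{sharp} shows that \eqref{dini} cannot be weakened, not even by a logarithm.

Some environments violate \eqref{dini} and do need a lift, the solution of the KPZ equation being the main example. For those, Theorem \ref{lifted} shows that \cite[Theorem 8]{DD} remains true for $\chi\le\alpha$. This range is optimal when $\alpha>1/2$. We do not prove that it is optimal when $\alpha\le1/2$.

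Here is the heuristic behind \eqref{dini}. A wave of small amplitude $\omega(r)$, wavelength $r$ and period $r^2$ drags a Brownian particle at a speed of order $\omega(r)^2/r$. This is the stochastic Stokes drift \cite{JL}. Condition \eqref{dini} says that these speeds are summable over dyadic scales.

The proof measures all regularity in the time variable. We write $\nabla Y=\nabla V+b$, where $V$ has regularity $1/4$ in time, $b$ has regularity $-1/4$ in time, and both are merely bounded in space. We then perturb, not the Laplacian, but the divergence form operator attached to $V$ at a frozen time. The tools are classical: De Giorgi's estimate and Campanato's iteration \cite{HL}, Bony's decomposition \cite{BCD}, and operator-valued multipliers on Besov spaces \cite{Am}. Fractional time regularity of coefficients has been used in a related way for non-autonomous maximal regularity \cite{DZ,AE}.

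Section \ref{s2} contains the main statements and derives well-posedness from two results on the resolvent equation, which are proved in Section \ref{s3}. The counterexamples are in Section \ref{s4}. Lifted environments are treated in Section \ref{s5}.

\section{Strategy and Main Results}\label{s2}

\subsection{Assumptions on the environment}
Let $Y:[0,T]\times\R^d\to\R$ be a Borel function. We extend it to $t\in\R$ as an even $2T$-periodic function. The open ball with center $x$ and radius $r$ is denoted by $D_r(x)$, and $D_r:=D_r(0)$. For an open set $D$, let
\[
\omega_Y^D(r):=\sup\bigl\{|Y_t(x)-Y_t(y)-Y_s(x)+Y_s(y)|:\ x,y\in D,\ |x-y|\le r,\ |t-s|\le r^2\bigr\}.
\]
The extension does not change this quantity. We drop $D$ when $D=\R^d$. Our first assumption is local, and the second one prevents explosion.

\smallskip
\noindent\textbf{(A1)} $Y$ is locally bounded, and $\omega^D_Y$ satisfies \eqref{dini} for every ball $D$.

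\smallskip
\noindent\textbf{(A2)} There are a constant $K$ and a non-increasing function $\ell:[0,\infty)\to(0,1]$ such that $\int_0^\infty\ell=\infty$ and, for every $x$, with $l=\ell(|x|)$ and $D=D_{2l}(x)$,
\begin{equation}\label{A2}
\sup_t\,\osc_DY_t+\Bigl(l\int_0^l\omega_Y^D(r)^2r^{-2}\ud r\Bigr)^{1/2}\le K .
\end{equation}

Both assumptions hold in the following cases.
\begin{enumerate}
\item[(a)] $Y$ is bounded and $|Y_t(x)-Y_s(x)|\le C|t-s|^\nu$ with $\nu>1/4$. Take $\ell=1$.
\item[(b)] $Y$ is bounded and the $Y_t$ have the common modulus of continuity $r^{1/2}|\log r|^{-p}$ near $r=0$, with $p>1/2$. Take $\ell=1$. Sums of (a) and (b) are allowed too.
\item[(c)] $Y$ is locally bounded, \eqref{mixed} holds with $2\nu+\mu>1/2$, and the $\alpha$-H\"older seminorm of $Y_t$ on $D_a$ is at most $\kappa a^\chi$ for $a\ge1$, for some $\alpha>0$ and $0\le\chi\le\alpha$. Take $\ell(a)=(2+a)^{-\chi/\alpha}$ and use $\omega_Y^{D_a}(r)\le2\kappa a^\chi r^{\alpha\vee(2\nu+\mu)}$.
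\end{enumerate}

If $\varphi\in C_c^\infty(D)$ depends on $x$ only, then
\begin{equation}\label{cut}
\omega_{\varphi Y}(r)\le C_\varphi\Bigl(\omega_Y^D(r)+r\sup_{\R\times D}|Y|\Bigr).
\end{equation}
So (A1) is preserved by cutting off.

\subsection{Besov spaces in the time variable}
For $\theta\in(0,1)$, let $M=M^\theta$ be the Morrey space on $\R^d$ with norm
\[
\|f\|_M^2:=\sup_{x\in\R^d,\ 0<r\le1}r^{-\sigma}\int_{D_r(x)}|f|^2,\qquad \sigma:=d-2+2\theta .
\]
It contains $L^\infty$, it is stable under multiplication by $L^\infty$, and it grows as $\theta$ decreases. By Morrey's inequality, for $|x-y|\le r\le1$,
\begin{equation}\label{morrey}
|v(x)-v(y)|\le Cr^\theta\|\nabla v\|_M,\qquad \|v\|_\infty\le C\bigl(r^{\theta-1}\|v\|_M+r^\theta\|\nabla v\|_M\bigr).
\end{equation}

Let $\psi_0\in C_c^\infty((-2,2))$ be even and equal to $1$ on $[-1,1]$. Set $\psi_j:=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$. We denote by $\Delta_j$ the Fourier multiplier \emph{in time} with symbol $\psi_j$. For $E=L^\infty$ or $E=M$, let $|w|_E:=\operatorname{ess\,sup}_t\|w_t\|_E$. The Banach space $\cB^s(E)$ consists of the tempered distributions $w$ on $\R\times\R^d$ such that
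\[
\|w\|_s:=\Bigl(\sum_{j\ge0}4^{js}|\Delta_jw|_E^2\Bigr)^{1/2}<\infty .
\]
We use the same notation for vector fields. The blocks $\Delta_jw$ are smooth $E$-valued functions of time, and their sum converges to $w$ in norm. Elements of $\cB^{1/4}(E)$ are bounded and $1/4$-H\"older continuous with values in $E$.

We write $a^n\dto a$ in $\cB^s(L^\infty)$ if $\sum_j4^{js}\sup_n|\Delta_ja^n|_{L^\infty}^2<\infty$ and $\Delta_ja^n\to\Delta_ja$ in $L^2_{\rm loc}$ for every $j$. For instance, time-space mollifications of $a$ converge to $a$ in this sense.

\begin{lemma}\label{prod}
Let $s=\pm1/4$, and set $aw:=\sum_{i,j}\Delta_ia\,\Delta_jw$.
\begin{enumerate}
\item[(i)] This product is continuous from $\cB^{1/4}(E_1)\times\cB^s(E_2)$ to $\cB^s(E)$ when one of $E_1,E_2$ is $L^\infty$ and the other is $E$.
\item[(ii)] Suppose that $a^n\dto a$ in $\cB^s(L^\infty)$, and that $w^n$ is bounded in $\cB^{-s}(M)$ and tends to $w$ as a distribution. Then $a^nw^n\to aw$ as a distribution.
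\item[(iii)] For $\zeta\in C_b^\infty(\R)$, the maps $V\mapsto e^{2V}$ and $V\mapsto\zeta(t)V$ preserve bounded sets of $\cB^{1/4}(L^\infty)$ and the convergence $\dto$.
\end{enumerate}
\end{lemma}

By density, the product obeys the usual algebraic rules.

\begin{proof}
(i) Write $|\Delta_ia|_{E_1}=2^{-i/4}a_i$ and $|\Delta_jw|_{E_2}=2^{-js}w_j$. For fixed $j$, the sum over $i\le j-3$ has frequencies of order $2^j$ and norm at most $C\|a\|_{1/4}2^{-js}w_j$. For fixed $i$, the sum over $j\le i-3$ has frequencies of order $2^i$ and norm at most $C\|w\|_s2^{-is}a_i$. There remain the terms with $|i-j|\le2$. If $s=-1/4$, their sum converges absolutely for $|\cdot|_E$, by the Cauchy--Schwarz inequality. If $s=1/4$, they have frequencies $O(2^j)$ and norm at most $C\|a\|_{1/4}2^{-j/4}w_j$. In each case the sum is in $\cB^s(E)$, with the required bound.

(ii) Test the double series against $\phi\in C_c^\infty$. Each term converges, as the product of a strongly and a weakly convergent sequence in $L^2_{\rm loc}$. A term with $|i-j|\ge3$ has frequencies of order $2^{i\vee j}$, so it is at most $C_\phi2^{-(i\vee j)}|\Delta_ia^n|_{L^\infty}|\Delta_jw^n|_M\le C2^{-(i\vee j)/2}$. The terms with $|i-j|\le2$ and $i\ge J$ contribute at most $C(\sum_{i\ge J}4^{is}\sup_n|\Delta_ia^n|_{L^\infty}^2)^{1/2}$. The tails are thus small uniformly in $n$.

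(iii) Let $\varpi_V$ be the modulus of continuity of $t\mapsto V_t\in L^\infty$. For $j\ge1$,
\[
|\Delta_jV|_{L^\infty}\le C\varpi_V(2^{-j})\le C\sum_i(1\wedge2^{i-j})|\Delta_iV|_{L^\infty}.
\]
On a bounded set, both images $\tilde V$ satisfy $\varpi_{\tilde V}(h)\le C(\varpi_V(h)+h)$. Hence
\[
2^{j/4}|\Delta_j\tilde V|_{L^\infty}\le C\sum_i2^{-|i-j|/4}2^{i/4}|\Delta_iV|_{L^\infty}+C2^{-3j/4},
\]
and Young's convolution inequality gives the bounds. Finally, $V^n\dto V$ implies that $V^n\to V$ boundedly in $L^2_{\rm loc}$. The same then holds for the images and for their blocks.
\end{proof}

\subsection{Splitting the drift}

\begin{definition}
A \emph{split drift} is a pair $(V,b)\in\cB^{1/4}(L^\infty)\times\cB^{-1/4}(L^\infty)^d$ such that $V_t=0$ for large $|t|$. It has \emph{size at most $K$} if $\|V\|_{1/4}+\|b\|_{-1/4}\le K$ and $V_t=0$ for $|t|\ge K$. It \emph{represents} $Y$ on a ball $D$ if $\nabla V+b=\nabla Y$ on $(-1,T+1)\times D$.
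\end{definition}

\begin{lemma}\label{split}
Let $Y$ be a Borel function on $\R\times\R^d$ with $N^2:=\sup|Y|^2+\int_0^1\omega_Y^2r^{-2}\ud r<\infty$. Then $\nabla Y=\nabla V+b$, where $V$ and $b$ depend linearly on $Y$ and $\|V\|_{1/4}+\|b\|_{-1/4}\le C_dN$. If $Y^n\to Y$ boundedly in $L^1_{\rm loc}$ and $\sup_n\omega_{Y^n}$ satisfies \eqref{dini}, then $V^n\dto V$ and $b^n\dto b$.
\end{lemma}

\begin{proof}
Let $\eta$ be a smooth probability density supported in $D_1$. Let $Y^{(j)}$ be the convolution in space of $Y$ with $r_j^{-d}\eta(\cdot/r_j)$, where $r_j=2^{-j/2}$. Put
\[
V:=\sum_{j\ge0}\Delta_j(Y-Y^{(j)}),\qquad b:=\sum_{j\ge0}\Delta_j\nabla Y^{(j)} .
\]
The terms with $j=0$ are bounded by $CN$. For $j\ge1$, the kernel of $\Delta_j$ is $r_j^{-2}k(\cdot/r_j^2)$, for a Schwartz function $k$ of mean zero. The spatial kernels of $Y\mapsto Y-Y^{(j)}$ and $Y\mapsto r_j\nabla Y^{(j)}$ have mean zero and bounded total variation. Therefore only mixed increments of $Y$ appear. A mixed increment with sides $r_j^2|s|$ in time and at most $r_j$ in space is bounded by $(1+|s|)\omega_Y(r_j)$. Hence
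\[
2^{j/4}|\Delta_j(Y-Y^{(j)})|_{L^\infty}+2^{-j/4}|\Delta_j\nabla Y^{(j)}|_{L^\infty}\le Cr_j^{-1/2}\omega_Y(r_j).
\]
The right-hand side has $\ell^2$ norm at most $CN$, because $\omega_Y$ is non-decreasing. This proves the first claim. The second follows from the same bound, since each term of the two series converges in $L^2_{\rm loc}$.
\end{proof}

Under (A1), we apply the lemma to $\varphi Y$ and multiply $V$ by a cutoff in time. By \eqref{cut} and Lemma \ref{prod}(iii), this gives a split drift that represents $Y$ on any prescribed ball.

\subsection{The generator and its resolvent}
Given a split drift, let $\rho:=e^{2V}$ and $\cU^\theta:=\{u\in\cB^{3/4}(M^\theta):\nabla u\in\cB^{1/4}(M^\theta)\}$. By \eqref{morrey}, $\cU^\theta$ embeds in a space of bounded H\"older continuous functions on $\R\times\R^d$. By Lemma \ref{prod}, the distribution
\[
\cA u:=\rho\,\partial_tu+\tfrac12\dv(\rho\nabla u)+b\cdot(\rho\nabla u)
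\]
is well defined for $u\in\cU^\theta$. For smooth coefficients it equals $\rho\,(\partial_tu+\frac12\Delta u+(\nabla V+b)\cdot\nabla u)$. The next two results are proved in Section \ref{s3}.

\begin{theorem}\label{pde}
For every $K$ there is $\theta_0=\theta_0(d,K)>0$ with the following property. For $\theta<\theta_0$, there are $\lambda_0$ and $C$, depending only on $(d,K,\theta)$, such that, for every split drift of size at most $K$ and every $\lambda\ge\lambda_0$:
\begin{enumerate}
\item[(i)] for $f\in C_b(\R\times\R^d)$, the equation $\lambda\rho u-\cA u=\rho f$ has a unique solution $u=\cR_\lambda f$ in $\cU^\theta$;
\item[(ii)] for $\phi\in C_b^\infty(\R^d)$, one has $\|\lambda\cR_\lambda\phi-\phi\|_\infty\le C\lambda^{-\theta/2}\|\nabla\phi\|_\infty$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{stab}
In the same setting, let $(V^n,b^n)\dto(V,b)$, all of size at most $K$. If $f^n\to f$ boundedly and locally uniformly, then $\cR^n_\lambda f^n\to\cR_\lambda f$ boundedly and locally uniformly.
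\end{proposition}

\subsection{The martingale problem}
Let $X$ be the canonical process on $C([0,T],\R^d)$, with filtration $(\cF_t)$. For an initial condition $(t_0,x_0)$, let $\tau_D:=\inf\{t\in[t_0,T]:X_t\notin D\}$, with $\inf\emptyset=\infty$. As in \cite{DD}, the test functions are solutions of the backward equation.

\begin{definition}
A \emph{test pair} for a split drift consists of $u\in\bigcup_\theta\cU^\theta$ and $g\in C_b(\R\times\R^d)$ such that $\cA u=\rho g$. We then set
\[
N^u_t:=u_t(X_t)-\int_{t_0}^tg_s(X_s)\ud s,\qquad t_0\le t\le T .
\]
Let $\P$ be a probability measure under which $X_s=x_0$ for $s\le t_0$. It solves the \emph{martingale problem for $(V,b)$} if every $N^u$ is a martingale. It solves the \emph{martingale problem for $Y$} if $N^u_{\cdot\wedge\tau_D}$ is a martingale for every ball $D$, every split drift representing $Y$ on $D$, and every test pair of this split drift.
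\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$ and assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item[(i)] For every $(t_0,x_0)$, the martingale problem for $Y$ has a unique solution $\P_{t_0,x_0}$. This family is weakly continuous in $(t_0,x_0)$ and strong Markov.
\item[(ii)] If $\nabla Y$ is a locally bounded function, then $\P_{t_0,x_0}$ is the law of the usual weak solution of \eqref{sde}.
\item[(iii)] Let each $Y^n$ satisfy {\rm(A1)} and {\rm(A2)}, and let $Y^n\to Y$ in $L^1_{\rm loc}$. Suppose that, on every ball $D$, the $Y^n$ are uniformly bounded and $\sup_n\omega^D_{Y^n}$ satisfies \eqref{dini}. Then $\P^n_{t_0,x_0}\to\P_{t_0,x_0}$ weakly.
\end{enumerate}
In particular, mollify $Y$ in space, or in time and space, with any smooth probability densities whose supports shrink to the origin. Then the classical solutions converge in law to $\P_{t_0,x_0}$.
\end{theorem}

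\begin{remark}
Without {\rm(A2)}, the proof still gives a unique solution up to the exit time of each ball. The condition $\int\ell=\infty$ is sharp. Indeed, if $\int\ell<\infty$, the time independent environment on $\R$ with $Y'(x)=\mathbf 1_{x>0}/\ell((x-2)_+)$ satisfies \eqref{A2} with $K=4$, and the solution explodes by Osgood's criterion.
\end{remark}

Condition \eqref{dini} is sharp in a strong sense. Let $\omega$ be a concave modulus of continuity, that is, a continuous, concave, non-decreasing function with $\omega(0)=0$. Let $\mathcal H_\omega$ be the set of bounded functions on $\R\times\R$ such that
\[
|Y_t(x)-Y_s(y)|\le\omega\bigl(|x-y|+|t-s|^{1/2}\bigr).
\]
For such functions, $\omega_Y\le2\omega$.

\begin{theorem}\label{sharp}
Let $d=1$ and let $\omega$ be a concave modulus of continuity for which \eqref{dini} fails. All solutions below start from $(0,0)$.
\begin{enumerate}
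\item[(i)] For every $c\in\R$, there are smooth $Y^n\in\mathcal H_\omega$ such that $Y^n\to0$ uniformly and the solutions of \eqref{sde} converge in law to $(B_t+ct)_{t\le T}$.
\item[(ii)] For every smooth compactly supported probability density $\eta$ on $\R$, there are $Y\in\mathcal H_\omega$ and $\varepsilon_m\to0$ with the following property. If $X^m$ solves \eqref{sde} for the environment $Y_t*\eta_{\varepsilon_m}$, where $\eta_\varepsilon=\varepsilon^{-1}\eta(\cdot/\varepsilon)$, then $(-1)^mX^m_T\to+\infty$ in probability.
\end{enumerate}
\end{theorem}

Thus, for a concave modulus $\omega$, the mollified equations converge for every bounded $Y$ with $\omega_Y\le\omega$ \emph{if and only if} \eqref{dini} holds. For $d>1$, the counterexamples are used in the first coordinate. In particular, example (a) fails for $\nu=1/4$ and example (b) fails for $p=1/2$.

\subsection{Solvability for split drifts}

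\begin{proposition}\label{glob}
The martingale problem for a split drift has a unique solution $\Q_{t_0,x_0}$, and this family is strong Markov. If $V$ and $b$ are smooth with bounded derivatives, it is the classical law. If $(V^n,b^n)\dto(V,b)$ with bounded sizes and $(t_n,x_n)\to(t_0,x_0)$, then $\Q^n_{t_n,x_n}\to\Q_{t_0,x_0}$ weakly. Finally, for a split drift of size at most $K$,
\begin{equation}\label{exit}
\Q_{t_0,x_0}\bigl(\tau_{D_\delta(x_0)}\le t_0+h\bigr)\le Ch^{\theta/2}/\delta,\qquad \delta>0,\quad 0<h\le1/\lambda_0,
\end{equation}
where $C$, $\theta$ and $\lambda_0$ depend only on $d$ and $K$.
\end{proposition}

\begin{proof}
Note that any test pair $(u,g)$ satisfies $u=\cR_\lambda(\lambda u-g)$ for $\theta$ small and $\lambda$ large. Conversely, $(\cR_\lambda f,\lambda\cR_\lambda f-f)$ is a test pair for every $f\in C_b$.

\textit{First step.} Suppose that $V$ and $b$ are smooth with bounded derivatives. For $f\in C_b^\infty$, the bounded function $u=\cR_\lambda f$ is smooth, by interior parabolic regularity. By It\^o's formula, $N^u$ is a bounded local martingale under the classical law. Proposition \ref{stab} extends the martingale property to $f\in C_b$, so the classical law is a solution. It\^o's formula also gives $u_t(x)=\E_{t,x}\int_t^\infty e^{-\lambda(s-t)}f_s(X_s)\ud s$. Hence
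\begin{equation}\label{causal}
f\in C_c^\infty((-\infty,T)\times\R^d)\quad\Longrightarrow\quad(\cR_\lambda f)_T=0 .
\end{equation}
By mollification and Proposition \ref{stab}, \eqref{causal} holds for every split drift.

\textit{Second step.} We prove \eqref{exit} for any solution. Take a smooth $\phi:\R^d\to[0,1]$ with $\phi(x_0)=0$, $\phi=1$ outside $D_\delta(x_0)$, and $|\nabla\phi|\le2/\delta$. Let $\lambda=1/h$ and $w=\lambda\cR_\lambda\phi-\phi$. Then $(\phi+w,\lambda w)$ is a test pair. Optional stopping at $S=\tau_{D_\delta(x_0)}\wedge(t_0+h)\wedge T$ gives $\E[\phi(X_S)]\le3\|w\|_\infty$. We conclude by Theorem \ref{pde}(ii).

\textit{Third step.} Let $(V^n,b^n)\dto(V,b)$ with bounded sizes, and suppose that each $(V^n,b^n)$ has a strong Markov family $\Q^n$ of solutions. By \eqref{exit} and Aldous' criterion \cite{Al}, the sequence $\Q^n_{t_n,x_n}$ is tight. Given a test pair $(u,g)$ of $(V,b)$, let $f=\lambda u-g$ and $u^n=\cR^n_\lambda f$. By Proposition \ref{stab}, the test pairs $(u^n,\lambda u^n-f)$ converge to $(u,g)$ boundedly and locally uniformly. Therefore every limit point solves the martingale problem for $(V,b)$. Applied to time-space mollifications of $(V,b)$, this gives existence.

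\textit{Fourth step.} For $f$ as in \eqref{causal}, any solution satisfies
\[
\E\int_{t_0}^Te^{-\lambda(s-t_0)}f_s(X_s)\ud s=(\cR_\lambda f)_{t_0}(x_0).
\]
Countably many such $f$ determine the law of $X_s$ for almost every $s$, hence for every $s$ by continuity. Since only countably many test pairs are involved, regular conditional distributions inherit the corresponding martingale properties. The standard conditioning argument \cite[Section 6.2]{SV} then gives uniqueness and the strong Markov property. The convergence statement now follows from the third step.
\end{proof}

\begin{lemma}\label{local}
Suppose that two split drifts have the same distribution $\nabla V+b$ on $I\times D$, where $I$ is an open interval containing $[t_0,t_1]$ and $t_1\le T$. Then their solutions from $(t_0,x_0)$, $x_0\in D$, give the same law to $X_{\cdot\wedge t_1\wedge\tau_D}$. The same holds if the drifts and the paths are compared after a translation and a parabolic dilation.
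\end{lemma}

\begin{proof}
Let $D'\subset D$ be compact. For a small enough mollification parameter, the mollified drifts agree near $[t_0,t_1]\times D'$. Let $t\le t_1$, and let $F$ be a bounded continuous $\cF_t$-measurable functional that vanishes unless the path stays in $D'$ up to time $t$. Then $F$ has the same expectation under the two classical laws, and hence under their limits. So the two solutions agree on the events $A\cap\{\tau_D>t\}$ with $A\in\cF_t$ and $t\le t_1$. By continuity of paths, these events determine the law of the stopped process. Parabolic changes of variables map mollifiers to mollifiers and classical solutions to classical solutions, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
For each integer $R$, construct a split drift representing $Y$ on $D_R$, as explained after Lemma \ref{split}. Let $\Q^R$ be its family of solutions, and write $\tau_R=\tau_{D_R}$. By Lemma \ref{local}, $\Q^R$ and $\Q^{R'}$ agree on $\cF_{\tau_R\wedge T}$ for $R'\ge R$.

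\textit{First step.} We claim that there is $h=h(d,K)\in(0,1)$ such that
\begin{equation}\label{half}
\Q^R_{t,x}\bigl(\tau_{D_l(x)}\le t+hl^2\bigr)\le\tfrac12\qquad\text{whenever } l=\ell(|x|)\text{ and }D_l(x)\subset D_R .
\end{equation}
Fix $\varphi\in C_c^\infty(D_2)$ equal to $1$ on $D_1$, and let
\[
\tilde Y_s(y):=\varphi(y)\bigl(Y_{t+l^2s}(x+ly)-Y_{t+l^2s}(x)\bigr).
\]
By \eqref{A2} and \eqref{cut}, the quantity $N$ of Lemma \ref{split} is at most $C_dK$ for $\tilde Y$. Hence, on $(-1,1)\times D_1$, $\nabla\tilde Y$ is given by a split drift whose size is bounded in terms of $d$ and $K$. The claim follows from \eqref{exit} and Lemma \ref{local}.

\textit{Second step.} Let $R>|x_0|+3$, $r_0=|x_0|$ and $r_{k+1}=r_k+\ell(r_k)$. Let $n$ be the last index with $r_n\le R-1$. Let $\sigma_k$ be the first time after $t_0$ at which $|X|=r_k$, with $\sigma_k=\infty$ if there is none. By \eqref{half} and the strong Markov property, for $k<n$ and on $\{\sigma_k\le T\}$,
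\[
\E\bigl[e^{-(\sigma_{k+1}-\sigma_k)}\,\big|\,\cF_{\sigma_k}\bigr]\le\tfrac12\bigl(1+e^{-h\ell(r_k)^2}\bigr)\le e^{-h\ell(r_k)^2/4}.
\]
Since $\ell(r_k)^2\ge\int_{r_k}^{r_{k+1}}\ell$, we obtain
\begin{equation}\label{tail}
\Q^R_{t_0,x_0}(\tau_R\le T)\le\exp\Bigl(T-\frac h4\int_{|x_0|}^{R-2}\ell\Bigr).
\end{equation}
The right-hand side tends to $0$ as $R\to\infty$. So $\Q^R_{t_0,x_0}$ converges in total variation, locally uniformly in $(t_0,x_0)$. Its limit $\P_{t_0,x_0}$ agrees with $\Q^R_{t_0,x_0}$ on $\cF_{\tau_R\wedge T}$. Weak continuity and the strong Markov property pass to this limit. By Lemma \ref{local}, $\P_{t_0,x_0}$ solves the martingale problem for $Y$.

\textit{Third step.} Let $\P'$ be any solution. Continue it after the time $S=\tau_R\wedge T$ with $\Q^R_{S,X_S}$, as in \cite[Theorem 6.1.2]{SV}. The resulting measure solves the martingale problem for the split drift, so it equals $\Q^R_{t_0,x_0}$. Thus $\P'=\P_{t_0,x_0}$ on $\cF_{\tau_R\wedge T}$ for every $R$. This proves (i).

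\textit{Fourth step.} If $\nabla Y$ is locally bounded, we may represent $Y$ on $D_R$ by $(0,\varphi\nabla Y)$, for a cutoff $\varphi$. The mollified drifts converge boundedly and almost everywhere. By Girsanov's formula, their laws converge to the usual solution. This gives (ii).

In the setting of (iii), use the same cutoffs for $Y^n$ and $Y$. Lemmas \ref{prod} and \ref{split} and Proposition \ref{glob} give $\Q^{n,R}\to\Q^R$ weakly. The event $\{\tau_R\le T\}$ is closed. Hence, for a bounded continuous $F$,
\[
\limsup_n\Bigl|\int F\ud\P^n-\int F\ud\P\Bigr|\le4\|F\|_\infty\,\Q^R(\tau_R\le T).
\]
Letting $R\to\infty$ proves (iii).

Finally, a mollification of $Y$ is an average of translates of $Y$, and we may assume that the translations have length at most $1$. Its modulus on $D_R$ is then at most $\omega_Y^{D_{R+1}}$. By Minkowski's inequality it satisfies (A2) with $\ell(\cdot+1)$. So (ii) and (iii) apply. \qed

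\section{The Resolvent Equation}\label{s3}

\subsection{An elliptic estimate}
Here functions are complex valued.

\begin{lemma}\label{ell}
Let $\rho=\rho(x)$ be measurable, with $\Lambda^{-1}\le\rho\le\Lambda$. There is $\theta_0=\theta_0(d,\Lambda)>0$ such that the following holds for $\theta<\theta_0$. If $\operatorname{Re}z\ge1$ and $f,g\in M$, then
\[
z\rho u-\tfrac12\dv(\rho\nabla u)=f+\dv g
\]
has a unique solution with $u,\nabla u\in M$. With $\mu=|z|^{1/2}$ and $C=C(d,\Lambda,\theta)$,
\[
\mu\|u\|_M+\|\nabla u\|_M\le C\bigl(\mu^{-1}\|f\|_M+\|g\|_M\bigr).
\]
\end{lemma}

\begin{proof}
\textit{First step.} Let $u,\nabla u$ be uniformly locally square integrable. Test the equation against $\bar ue^{-\varepsilon\mu|x-x_0|}$. For $p,q\ge0$ we have $|zp+q|\ge(\mu^2p+q)/\sqrt2$. So, for $\varepsilon=\varepsilon(\Lambda)$ small, the term containing the gradient of the weight can be absorbed, and
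\begin{equation}\label{energy}
\int\bigl(\mu^2|u|^2+|\nabla u|^2\bigr)e^{-\varepsilon\mu|x-x_0|}\ud x\le C\int\bigl(\mu^{-2}|f|^2+|g|^2\bigr)e^{-\varepsilon\mu|x-x_0|}\ud x .
\end{equation}
This gives uniqueness. It also gives existence: solve the equation for truncated data by the Lax--Milgram lemma, and use \eqref{energy} to pass to the limit.

Fix $y\in\R^d$, and put
\[
N:=\mu^{-1}\|f\|_M+\|g\|_M,\qquad e(r):=\int_{D_r(y)}\bigl(\mu^2|u|^2+|\nabla u|^2\bigr).
\]
We have to prove that
\begin{equation}\label{goal}
e(r)\le CN^2r^\sigma,\qquad 0<r\le1 .
\end{equation}
Let $r\ge1/\mu$ and integrate \eqref{energy} over $x_0\in D_r(y)$. The left-hand side becomes at least $c\mu^{-d}e(r)$ and the right-hand side at most $C\mu^{-d}N^2r^\sigma$. So \eqref{goal} holds for these $r$. If $d=1$, we take $\theta_0=1/2$. Then $\sigma<0$, and \eqref{goal} follows for all $r$ by monotonicity.

\textit{Second step.} Let $d\ge2$. De Giorgi's theorem \cite[Chapter 4]{HL} provides $\theta_0\in(0,1)$ such that, with $\sigma_0=d-2+2\theta_0$, every solution of $\dv(\rho\nabla v)=0$ in $D_R(y)$ satisfies, for $r\le R$,
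\[
\int_{D_r(y)}|\nabla v|^2\le C\Bigl(\frac rR\Bigr)^{\sigma_0}\int_{D_R(y)}|\nabla v|^2,\qquad\int_{D_r(y)}|v|^2\le C\Bigl(\frac rR\Bigr)^{d}\int_{D_R(y)}|v|^2 .
\]
For $R\le1/\mu$, take the solution $v$ such that $w=u-v\in H^1_0(D_R(y))$. Testing against $\bar w$ and using Poincar\'e's inequality, we get
\[
\int_{D_R(y)}\bigl(\mu^2|w|^2+|\nabla w|^2\bigr)\le C\int_{D_R(y)}\bigl(R^2|f|^2+|g|^2+R^2\mu^4|u|^2\bigr)\le CN^2R^\sigma+C(\mu R)^2e(R).
\]
Therefore $e(qR)\le C(q^{\sigma_0}+(\mu R)^2)e(R)+CN^2R^\sigma$ for $q\in(0,1)$. Since $\sigma<\sigma_0$, we can fix $q$, and then $c>0$, such that
\[
(qR)^{-\sigma}e(qR)\le\tfrac12R^{-\sigma}e(R)+CN^2,\qquad R\le c/\mu .
\]
Iterating from $R=c/\mu$, where the first step applies, gives \eqref{goal}.
\end{proof}

\subsection{Time independent densities}
For $\lambda\ge1$, let $\Delta_j^\lambda$ be the multiplier with symbol $\psi_j(\cdot/\lambda)$, and let $\lambda_j=2^j\lambda$ (the index is used for $j\geq 0$ in this subsection only). We use the equivalent norms
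\[
\|w\|_{s,\lambda}:=\lambda^s\|w(\cdot/\lambda)\|_s=\Bigl(\sum_j(2^j\lambda)^{2s}|\Delta_j^\lambda w|_E^2\Bigr)^{1/2}.
\]
Summing geometric series, one gets, for $s>0$ and with constants independent of $\lambda$,
\begin{equation}\label{norms}
\begin{gathered}
|w|_E\le C\lambda^{-s}\|w\|_{s,\lambda},\qquad\|w\|_{s,\lambda}\le C(\lambda^s|w|_E+\|w\|_s),\\
\|w\|_{-s,\lambda}\le C\min(\lambda^{-s}|w|_E,\|w\|_{-s}),\qquad\|(\lambda-\partial_t)w\|_{-1/4,\lambda}\le C\|w\|_{3/4,\lambda}.
\end{gathered}
\end{equation}
Rescaling Lemma \ref{prod}(i) then gives, for $L^\infty$-valued $a,b$ and $M$-valued $w$,
\begin{equation}\label{mult}
\begin{aligned}
\|aw\|_{\pm1/4,\lambda}&\le C\bigl(|a|_{L^\infty}+\lambda^{-1/4}\|a\|_{1/4}\bigr)\|w\|_{\pm1/4,\lambda},\\
\|bw\|_{-1/4,\lambda}&\le C\lambda^{-1/4}\|b\|_{-1/4}\|w\|_{1/4,\lambda}.
\end{aligned}
\end{equation}
We equip $\cU=\cU^\theta$ with the norm $\|u\|_\cU:=\|u\|_{3/4,\lambda}+\|\nabla u\|_{1/4,\lambda}$. Let $\cG$ be the Banach space of distributions $F=f+\dv g$ with $f\in\cB^{-1/4}(M)$ and $g\in\cB^{1/4}(M)$. Its norm $\|F\|_\cG$ is the infimum of $\|f\|_{-1/4,\lambda}+\|g\|_{1/4,\lambda}$ over all such representations.

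\begin{lemma}\label{frozen}
For $\rho$ and $\theta$ as in Lemma \ref{ell}, the operator $u\mapsto\rho(\lambda-\partial_t)u-\frac12\dv(\rho\nabla u)$ is an isomorphism from $\cU$ onto $\cG$. The norm of its inverse is at most $C(d,\Lambda,\theta)$, for all $\lambda\ge1$.
\end{lemma}

\begin{proof}
Let $J(z)$ map $(f,g)$ to the solution given by Lemma \ref{ell}. We measure data and solutions with the two $\mu$-dependent norms of that lemma. The resolvent identity gives $J'(z)(f,g)=-J(z)\bigl(\rho J(z)(f,g),0\bigr)$. Hence $\|J^{(m)}(z)\|\le C|z|^{-m}$ for $m=0,1,2$.

Let $\tilde\psi_j=\sum_{|i-j|\le1}\psi_i$, and let $k_j$ be the inverse Fourier transform of
\[
\tau\mapsto\tilde\psi_j(\tau/\lambda)J(\lambda-\mathrm i\tau).
\]
On the support of this symbol, $|\lambda-\mathrm i\tau|$ is comparable to $2^j\lambda$. Two integrations by parts give $\|k_j(t)\|\le C2^j\lambda(1+2^j\lambda|t|)^{-2}$, for the norms with $\mu^2=2^j\lambda$. Thus the time convolution $u_j:=k_j*(\Delta^\lambda_jf,\Delta_j^\lambda g)$ satisfies
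\[
(2^j\lambda)^{3/4}|u_j|_M+(2^j\lambda)^{1/4}|\nabla u_j|_M\le C\bigl((2^j\lambda)^{-1/4}|\Delta_j^\lambda f|_M+(2^j\lambda)^{1/4}|\Delta_j^\lambda g|_M\bigr).
\]
It has the frequency support of $\Delta_j^\lambda$, and it solves the equation with data $\Delta_j^\lambda(f+\dv g)$. So $u=\sum_ju_j$ is a solution with the required bound. Since $J(z)$ is also a left inverse of the elliptic operator, any solution in $\cU$ satisfies $\Delta_j^\lambda u=u_j$. This gives uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{pde}}
A split drift of size at most $K$ satisfies $\Lambda^{-1}\le\rho\le\Lambda$ and $\|\rho\|_{1/4}\le C$, with constants depending only on $K$. Take $\theta_0$ from Lemma \ref{ell}. By \eqref{norms} and \eqref{mult}, $\cP u:=\lambda\rho u-\cA u$ is bounded from $\cU$ to $\cG$.

\textit{First step.} We show that, for $\lambda$ large,
\begin{equation}\label{apriori}
\|u\|_\cU\le C\|\cP u\|_\cG,\qquad u\in\cU .
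\end{equation}
Let $\varepsilon>0$. The map $t\mapsto\rho_t\in L^\infty$ is H\"older continuous, and $\rho_t=1$ for $|t|\ge K$. So we can find a finite partition of unity $\zeta_1,\dots,\zeta_m\in C_b^\infty(\R)$, cutoffs $\tilde\zeta_i$ equal to $1$ on the support of $\zeta_i$, and times $t_i$, all depending only on $K$ and $\varepsilon$, such that
\[
a_i:=\tilde\zeta_i(\rho-\rho_{t_i})\qquad\text{satisfies}\qquad|a_i|_{L^\infty}\le\varepsilon,\quad\|a_i\|_{1/4}\le C_\varepsilon .
\]
Let $\cP_i$ be the operator of Lemma \ref{frozen} for the density $\rho_{t_i}$, and let $u^i=\zeta_iu$. Then
\[
\cP_iu^i=\zeta_i\cP u+\zeta_ib\cdot(\rho\nabla u)-\zeta_i'\rho u-a_i(\lambda-\partial_t)u^i+\tfrac12\dv(a_i\nabla u^i).
\]
Lemma \ref{frozen}, \eqref{norms} and \eqref{mult} give
\[
\|u^i\|_\cU\le C_\varepsilon\|\cP u\|_\cG+C_\varepsilon\lambda^{-1/4}\|u\|_\cU+C_1\varepsilon\|u^i\|_\cU,
\]
where $C_1$ does not depend on $\varepsilon$ and no constant depends on $\lambda$. Fix $\varepsilon=1/(2C_1)$, absorb the last term, and sum over $i$. For $\lambda$ larger than a threshold depending only on $(d,K,\theta)$, this yields \eqref{apriori}.

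\textit{Second step.} Estimate \eqref{apriori} holds uniformly along the path $(sV,sb)$, $s\in[0,1]$. The corresponding operators are norm continuous in $s$, because $\cB^{1/4}(L^\infty)$ is a Banach algebra. The operator at $s=0$ is invertible by Lemma \ref{frozen}. By the method of continuity, $\cP$ is invertible. Since $\rho f\in\cG$ for bounded $f$, this proves (i).

\textit{Third step.} The function $w=\lambda\cR_\lambda\phi-\phi$ solves $\cP w=\frac12\dv(\rho\nabla\phi)+b\cdot(\rho\nabla\phi)$. By \eqref{mult} and \eqref{apriori}, $\|w\|_\cU\le C\lambda^{1/4}\|\nabla\phi\|_\infty$. By \eqref{norms},
\[
|w|_M\le C\lambda^{-1/2}\|\nabla\phi\|_\infty,\qquad|\nabla w|_M\le C\|\nabla\phi\|_\infty .
\]
Inequality \eqref{morrey} with $r=\lambda^{-1/2}$ gives (ii). \qed

\subsection{Proof of Proposition \ref{stab}}
By \eqref{apriori}, the functions $u^n=\cR^n_\lambda f^n$ are bounded in $\cU$. They are therefore uniformly bounded and equicontinuous. Let $u$ be a locally uniform limit of a subsequence. By lower semicontinuity of the norms of the blocks, $u\in\cU$. Moreover, $\nabla u^n\to\nabla u$ weakly in $L^2_{\rm loc}$.

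By Lemma \ref{prod}(iii), $\rho^n\dto\rho$. In particular $\rho^n\to\rho$ boundedly in $L^2_{\rm loc}$. Hence $\rho^n\nabla u^n$, which is bounded in $\cB^{1/4}(M)$, tends to $\rho\nabla u$ as a distribution. Lemma \ref{prod}(ii) gives $\rho^n\partial_tu^n\to\rho\,\partial_tu$ and $b^n\cdot(\rho^n\nabla u^n)\to b\cdot(\rho\nabla u)$. Thus $\lambda\rho u-\cA u=\rho f$, and $u=\cR_\lambda f$ by uniqueness. \qed

\section{Travelling Waves. Counterexamples.}\label{s4}

Here $d=1$ and a prime denotes a space derivative. We prescribe a change of variables first and read off the environment from it. Let $\xi_t(z)$ be smooth with $|\xi'|\le1/2$, let $c=c(z)$ be smooth, and put $\Phi_t(z)=z+\xi_t(z)$. Define $G$ by
\begin{equation}\label{G}
G_t(\Phi_t(z))=\tfrac12\log\Phi_t'(z)+H_t(z),\qquad H'=(\partial_t\xi+c)(1+\xi').
\end{equation}
Then $G_t'\circ\Phi_t=\Phi_t''/(2\Phi_t'^2)+\partial_t\xi_t+c$. Let $W$ be a smooth environment. It\^o's formula shows that, if
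\begin{equation}\label{U}
\mathrm dU_t=\frac{\mathrm dB_t+\bigl[c(U_t)+W_t'(\Phi_t(U_t))\bigr]\ud t}{\Phi_t'(U_t)},
\end{equation}
then $X_t=\Phi_t(U_t)$ solves \eqref{sde} in the environment $W+G$.

\subsection{Proof of Theorem \ref{sharp}}

\begin{lemma}\label{waves}
Let $\omega$ be as in Theorem \ref{sharp}, $c\in\R$ and $\delta>0$. There are smooth periodic functions $G^n\in\mathcal H_{\delta\omega}$, tending to $0$ uniformly, with the following property. For every smooth $W$ with bounded derivatives, the solutions of \eqref{sde} in the environments $W+G^n$ converge in law to the solution with drift $W'+c$.
\end{lemma}

\begin{proof}
\textit{First step.} We may replace $\omega$ by $\omega(\cdot\wedge1)$. By concavity, $\omega(r)=\int_{(0,1]}(r\wedge s)\,m(\mathrm ds)$ for a positive measure $m$. For $j\ge0$, let $a_j=\int_{(2^{-j-1},2^{-j}]}s\,m(\mathrm ds)$. Then $\sum_ja_j<\infty$ and
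\begin{equation}\label{aj}
\tfrac12\omega(r)\le\sum_ja_j(1\wedge2^jr)\le\omega(r).
\end{equation}
In particular, $2^{i/2}\omega(2^{-i})\le2\sum_j2^{-|i-j|/2}2^{j/2}a_j$. Since \eqref{dini} fails, the left-hand side is not square summable. Hence $\sum_j2^ja_j^2=\infty$.

Fix a small $\varepsilon_0>0$. For every $n$ we can choose $n'\ge n$ and $\varepsilon\in[0,\varepsilon_0]$ such that $\frac{\varepsilon^2}2\sum_{j=n}^{n'}2^ja_j^2=|c|$. Put
\[
\xi_t(z)=\varepsilon\sum_{j=n}^{n'}2^{-j}a_j\sin\vartheta_j,\qquad\vartheta_j=2^jz-\operatorname{sgn}(c)\,4^jt .
\]
We take $n$ so large that $2^n\ge|c|$ and $\varepsilon_0\sum_{j\ge n}a_j\le1/2$. The mean in $z$ of $\partial_t\xi\,\xi'$ is $-c$. So
\[
(\partial_t\xi+c)(1+\xi')=\partial_t\xi+(\partial_t\xi\,\xi'+c)+c\,\xi'
\]
is a trigonometric polynomial with mean zero in $z$. Let $H$ be its primitive with mean zero, and define $G^n$ by \eqref{G}.

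\textit{Second step.} The function $\partial_t\xi\,\xi'+c$ is a sum of terms $\cos(\vartheta_i\pm\vartheta_j)$, with $i\ne j$ in the case of the minus sign. For $k=i\vee j$, such a term has a coefficient $O(\varepsilon^22^ka_ia_j)$, a space frequency comparable to $2^k$, and a time frequency $O(4^k)$. Grouping the terms by $k$, we see that both $H$ and $\xi'$ have the form $\sum_{k\ge n}h_k$, where
\[
|h_k|+2^{-k}|h_k'|+4^{-k}|\partial_th_k|\le C\varepsilon_0a_k
\]
and $C$ is absolute. By \eqref{aj}, the right-hand side of the first identity in \eqref{G} belongs to $\mathcal H_{C\varepsilon_0\omega}$. It is also bounded by $C\varepsilon_0\sum_{k\ge n}a_k$.

Next, $|\xi_t(z)-\xi_s(z)|\le\varepsilon_0\sum_{j\ge n}2^{-j}a_j(2\wedge4^j|t-s|)\le|t-s|^{1/2}$. Therefore
\[
|\Phi_t^{-1}(x)-\Phi_s^{-1}(y)|\le2\bigl(|x-y|+|t-s|^{1/2}\bigr).
\]
As $\omega(2r)\le2\omega(r)$, we get $G^n\in\mathcal H_{\delta\omega}$ for $\varepsilon_0$ small, and $G^n\to0$ uniformly.

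\textit{Third step.} As $n\to\infty$, $\xi$ and $\xi'$ tend to $0$ uniformly. So the coefficients of \eqref{U} converge uniformly to $1$ and to the Lipschitz function $c+W'$. By Gronwall's lemma, $U$, and hence $\Phi(U)$, converges to the solution with drift $W'+c$.
\end{proof}

Part (i) of Theorem \ref{sharp} is the case $W=0$, $\delta=1$. For part (ii), we construct $W_m=G_1+\dots+G_m$ and positive numbers $\varepsilon_m,\gamma_m$ by induction, starting from $W_0=0$.

Choose $c$ of sign $(-1)^m$, so large that the solution with drift $W_{m-1}'+c$ satisfies
\begin{equation}\label{far}
\P\bigl((-1)^mX_T>m+1\bigr)>1-1/m .
\end{equation}
By Lemma \ref{waves}, there is $G_m\in\mathcal H_{2^{-m}\omega}$ with $\|G_m\|_\infty\le2^{-m}\min(1,\gamma_1,\dots,\gamma_{m-1})$ such that \eqref{far} holds in the environment $W_m$. By Gronwall's lemma, there is $\beta_m>0$ such that changing the drift $W_m'$ by at most $\beta_m$ in the supremum norm moves the solution by at most $1$. Choose $\varepsilon_m<1/m$ such that $\|W_m'*\eta_{\varepsilon_m}-W_m'\|_\infty\le\beta_m/2$. Then choose $\gamma_m$ such that $\gamma_m\|\eta'_{\varepsilon_m}\|_{L^1}\le\beta_m/2$.

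The function $Y=\sum_mG_m$ belongs to $\mathcal H_\omega$, and $\|Y-W_m\|_\infty\le\gamma_m$. Thus $(Y*\eta_{\varepsilon_m})'$ is within $\beta_m$ of $W_m'$. It follows that $\P((-1)^mX_T^m>m)>1-1/m$. \qed

\subsection{Explosion}
We write $\|\cdot\|_\alpha^{[-a,a]}$ for the $\alpha$-H\"older seminorm on $[-a,a]$.

\begin{proposition}\label{expl}
Let $0<\alpha\le1$ and $\chi>\alpha$. There is a smooth environment with $\|Y_t\|_\alpha^{[-a,a]}\le Ca^\chi$ for $a\ge1$, such that the solution of \eqref{sde}, started from a large $x_0$ at time $0$, explodes before $T$ with positive probability.
\end{proposition}

\begin{proof}
Fix $1<p<\chi/\alpha$ and let $k_m=2^{pm}$. Let $\varphi_m=\varphi(2^{-m}\cdot)$, where $\varphi\in C_c^\infty((1/2,2))$ and $\sum_{m\in\mathbb Z}\varphi_m^2=1$ on $(0,\infty)$. For small $\varepsilon>0$, put
\[
\xi_t(z)=\varepsilon\sum_{m\ge1}k_m^{-1}\varphi_m(z)\sin(k_mz-k_m^2t),\qquad c(z)=\frac{\varepsilon^2}2\sum_{m\ge1}k_m\varphi_m(z)^2 .
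\]
Let $Y=G$ be given by \eqref{G}, with $H_t(0)=0$. The function $c$ cancels the non-oscillating part of $\partial_t\xi\,\xi'$. So $H'$ is a sum over $m$ of a bounded number of terms $A(z)e^{\mathrm i(kz-\tau t)}$. Here $A$ is supported in $[2^{m-1},2^{m+1}]$, $\|A'\|_{L^1}\le Ck_m$, and $|k|\ge k_m/2$. Integrating by parts, we see that each term has a bounded primitive.

Hence $|Y|\le C\log a$ and $|Y'|\le Ca^p$ on $[-a,a]$, for $a\ge2$. By interpolation, $\|Y_t\|_\alpha^{[-a,a]}\le Ca^{p\alpha}\log a\le Ca^\chi$. In \eqref{U} with $W=0$, the diffusion coefficient is bounded and the drift is at least $C^{-1}z^p$ for $z\ge2$. On the event that the martingale part stays above $-1$ on $[0,T]$, $U$ explodes before $T$ if $x_0$ is large. This event has positive probability, and $X$ explodes with $U$.
\end{proof}

\section{Connection with the Rough Path Theory}\label{s5}

Let $d=1$, and let $P_t$ and $p_t$ be the heat semigroup and the heat kernel. For $t<S\le T$, set $Z^S_t=\int_t^S\partial_x^2P_{s-t}Y_s\ud s$. If $Y$ is smooth in $x$, set
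\[
\cI^S_t(x,y)=\int_x^y\bigl(Z_t^S(z)-Z_t^S(x)\bigr)\ud Y_t(z).
\]
A geometric lift of $(Y,Z^S)$ is determined by this cross integral. The hypothesis of \cite[Theorem 8]{DD} can then be stated as follows.

\smallskip
\noindent$\mathbf{(L_{\alpha,\chi})}$ $Y$ is continuous. There are $\kappa>0$ and environments $Y^n$, smooth in $x$ with jointly continuous derivatives, such that, for all $n$, $a\ge1$ and $t<S\le T$,
\[
\|(Y^n_t,Z^{n,S}_t)\|_\alpha^{[-a,a]}\le\kappa a^\chi,\qquad|\cI_t^{n,S}(x,y)|\le\kappa a^{2\chi}|x-y|^{2\alpha},\quad x,y\in[-a,a].
\]
For each $S$ and $a$, $(Y^n_t,Z_t^{n,S},\cI_t^{n,S})$ converges to a limit $(Y_t,Z^S_t,\cI^S_t)$ in these seminorms, uniformly in $t<S$.

\smallskip
We use two results of \cite{DD}, valid under $(\mathrm L_{\alpha,\chi})$ with $\alpha>1/3$ and $\chi<\alpha/2$.
\begin{enumerate}
\item[(DD1)] The martingale problem of \cite[Definition 7]{DD} has a unique solution, which is measurable in the initial condition and strong Markov. If the $Y^n$ have bounded derivatives, it is the weak limit of the classical laws. See \cite[Theorem 8 and the proof of Proposition 10]{DD}.
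\item[(DD2)] For $\phi\in C_b^\infty(\R)$ and $S\le1$, the solution $u$ of the backward equation with zero source and $u_S=\phi$ is a test function of this problem. It satisfies $|u_t(x)-\phi(x)|\le C(S-t)^{1/2}$ for $|x|\le1$, where $C=C(\alpha,\chi,\kappa,\phi)$. See \cite[Theorem 5]{DD}.
\end{enumerate}

For $\alpha>1/2$, the whole range $\chi\le\alpha$ is covered by example (c) and Theorem \ref{main}. By Proposition \ref{expl} it is optimal, since the lift of that example is given by Young's integral and has the same rate $\chi$. We now treat $\alpha\le1/2$.

\begin{lemma}\label{cutlift}
Assume $(\mathrm L_{\alpha,\chi})$ with $1/3<\alpha\le1/2$ and any $\chi>0$. For $\varphi\in C_c^\infty(\R)$, the environment $Y^\varphi_t:=\varphi\,(Y_t-Y_t(0))$ satisfies $(\mathrm L_{\alpha,1/8})$, with the approximations $(Y^n)^\varphi$. The new constant depends only on $\alpha,\chi,\kappa,\varphi$ and $T\vee1$. The new lift depends only on $\varphi$, $Y$ and $\cI$.
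\end{lemma}

\begin{proof}
We work with $Y^n$ and omit $n$ and $S$. The function $\hat Y_t=Y_t-Y_t(0)$ has polynomial growth, and $Z$ is locally bounded. The field associated with $\varphi\hat Y$ is $\varphi Z+E$, where
\[
E_t(x)=\int_t^S\int_\R\partial_x^2p_{s-t}(x-y)\bigl(\varphi(y)-\varphi(x)\bigr)\hat Y_s(y)\ud y\ud s .
\]
Locally in $x$, the inner integral is $O((s-t)^{-1/2})$ and its $x$-derivative is $O((s-t)^{-1})$. So $E_t$ is locally $3/4$-H\"older continuous. By dominated convergence, it converges in this norm as $n\to\infty$, uniformly in $t$. The new cross integral over $[x,y]$ is
\begin{align*}
&\int_x^y(E-E(x))\ud(\varphi\hat Y)+\int_x^y\bigl(\varphi^2Z-(\varphi^2Z)(x)\bigr)\ud Y\\
&\qquad+\Bigl[\int_x^y\varphi\varphi'Z\hat Y\ud z-(\varphi Z)(x)\bigl(\varphi(y)-\varphi(x)\bigr)\hat Y(y)\Bigr].
\end{align*}
On bounded intervals, the first term is a Young integral of order $|y-x|^{\alpha+3/4}$, and the bracket is $O(|y-x|)$. The function $\varphi^2Z$ is controlled by $Z$, with derivative $\varphi^2$ and a Lipschitz remainder. By Gubinelli's estimate \cite{Gu}, recalled in \cite[Theorem 1]{DD}, the second term is $\varphi^2(x)\cI(x,y)+O(|y-x|^{3\alpha})$.

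All three terms are thus $O(|y-x|^{2\alpha})$. They converge in the corresponding seminorm, by continuity of Young and rough integrals. Finally, $\varphi\hat Y$ has compact support, and $\varphi Z+E$ is globally $\alpha$-H\"older continuous by \cite[Lemma 19]{DD}. So Chen's relation extends the bound to the whole line.
\end{proof}

\begin{theorem}\label{lifted}
Assume $(\mathrm L_{\alpha,\chi})$ with $1/3<\alpha\le1/2$ and $\chi\le\alpha$. For every $(t_0,x_0)$, there is a unique probability measure on $C([0,T],\R)$ with the following property: whenever $\varphi\in C_c^\infty(\R)$ equals $1$ on a bounded open interval $D$, it solves the martingale problem of \cite{DD} for $Y^\varphi$, stopped at $\tau_D$. These measures form a strong Markov family. They are the weak limits of the laws of the classical solutions in the environments $Y^n$.
\end{theorem}

\begin{proof}
Let $\varphi_R$ be a cutoff equal to $1$ on $D_R$, and let $\Q^R$ be the family given by Lemma \ref{cutlift} and (DD1) for $Y^{\varphi_R}$. It is the limit of classical laws whose drifts equal $(Y^n)'$ on $D_R$. So the proof of Lemma \ref{local} applies to these families.

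We check \eqref{half} with $\ell(a)=(2+a)^{-\chi/\alpha}$. Fix $(t,x)$, let $l=\ell(|x|)$, and let $\tilde Y_s(y)=Y_{t+l^2s}(x+ly)$ for $0\le s\le\tilde T:=1\wedge(T-t)/l^2$. The fields $Z$ and $\cI$ transform by the same change of variables. The interval $[-a,a]$ is mapped into $[-(2+|x|)a,(2+|x|)a]$, and $l^\alpha(2+|x|)^\chi=1$. Hence $\tilde Y$ satisfies $(\mathrm L_{\alpha,\chi})$ with the same constant $\kappa$.

Apply Lemma \ref{cutlift} to $\tilde Y$ with a fixed cutoff equal to $1$ on $D_1$. Then apply (DD2) with $S=h\wedge\tilde T$ and a fixed $\phi:\R\to[0,1]$ such that $\phi(0)=0$ and $\phi=1$ outside $D_1$. By optional stopping, the process started from $(0,0)$ leaves $D_1$ by time $S$ with probability at most $Ch^{1/2}$, where $C$ does not depend on $(t,x)$. This gives \eqref{half}.

Since $\chi\le\alpha$, we have $\int_0^\infty\ell=\infty$. The second and third steps of Subsection \ref{proofmain} now apply unchanged, and they give existence, uniqueness and the strong Markov property. The bound \eqref{tail} also holds for each $Y^n$, so the classical solutions do not explode. Their convergence follows from (DD1), as in the fourth step of that subsection.
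\end{proof}

\end{document}
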